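\documentclass[onecolumn,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Atom-atom correlations and relative number squeezing in dissociation of inhomogeneous molecular condensates at arbitrary gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the undepleted-field model of dissociation of a large, inhomogeneous molecular condensate beyond the short-time limit, for bosonic and fermionic atoms in one, two and three dimensions. We obtain the pair correlation functions with error bounds at arbitrary gain $g_0t$, where $g_0$ is the peak coupling, and evaluate them explicitly on resonance for Thomas-Fermi and Gaussian profiles. The variance of the number difference between opposite momentum bins obeys an area law, whose coefficient we determine exactly. For bins that cut the dissociation sphere, we prove that bosons lose their squeezing when $2g_0t=\ln R+\frac52\ln\ln R+\mathrm{const}+o(1)$, where $R$ is the condensate size, and we find the constant. For fermions the relative variance grows only linearly with the gain.
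\end{abstract}

\maketitle

Atom pairs with opposite momenta can be produced by dissociating molecules \cite{Greiner} or by colliding Bose-Einstein condensates (BECs) \cite{Perrin}. Such sources have been used to demonstrate relative number squeezing \cite{Jaskula} and, recently, to test a Bell inequality \cite{Bell}. Their quality is limited by the finite size of the parent condensate, which spoils momentum conservation within each pair. It is therefore important to know how this limitation changes once the atomic modes become strongly occupied.

For a uniform molecular BEC the dissociation problem can be solved at all times \cite{Fermi,Savage}, but the squeezing is then trivially perfect. \"Ogren and Kheruntsyan treated trapped condensates by a Taylor expansion in time \cite{OK08,OK10}. They found that the shape of the source alone fixes the correlation widths and the squeezing, provided the gain $\tau=g_0t$ is small. Bose enhancement and Pauli blocking set in at $\tau\sim1$, and this regime has been studied numerically \cite{Savage,OK10,OSK,Carlsson}. Simulations of BEC collisions show that squeezing can disappear at later times \cite{OK09,Deuar}. Analytic treatments of that problem are perturbative \cite{Zin} or use simulated correlation peaks as input \cite{Deuar}. The closest all-gain theory known to us is the quasi-stationary model of optical down-conversion by Gatti, Jedrkiewicz and Brambilla \cite{Gatti}. It is a heuristic ansatz, tested against simulations, that multiplies the plane-wave solution by the correlation peak of a thin crystal.

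In this paper we remove the restriction $\tau\ll1$ by expanding in the inverse size of the condensate instead of in time. The underlying local-density idea is familiar. The difficulty is that the number-difference variance is a small difference of large terms, so the errors must be controlled more finely than the terms themselves, and with the correct exponential growth. Doing so gives three results: the correlation functions at arbitrary gain, Eqs.~(\ref{main1}) and (\ref{g2main}); an area law for the variance, Eq.~(\ref{area}); and sharp high-gain laws for the squeezing, Eqs.~(\ref{VB})--(\ref{VF}).

We use the model of Ref.~\cite{OK08} in $d=1,2,3$ dimensions,
\begin{equation}
\hat H=\hbar\int d\mathbf x\,\Big\{\sum_{j=1,2}\hat\Psi_j^\dagger\Big(\Delta-\frac{\hbar\nabla^2}{2m}\Big)\hat\Psi_j-ig(\mathbf x)\big(\hat\Psi_1\hat\Psi_2-\hat\Psi_2^\dagger\hat\Psi_1^\dagger\big)\Big\},
\end{equation}
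with the atoms initially in the vacuum. The coupling $g=\chi\sqrt{\rho_0}$ is set by the undepleted molecular density $\rho_0$. For $\Delta<0$, the detuning $\Delta_k=\Delta+\hbar k^2/2m$ vanishes on the dissociation sphere $|\mathbf k|=k_0$. Upper signs refer to bosons and lower signs to fermions throughout.

We write $g(\mathbf x)=g_0G(\mathbf y)$ with $\mathbf y=\mathbf x/R$ and $0\le G\le1$. Let $\mathbf p=-i\nabla_{\mathbf y}$ and $\widetilde f(\boldsymbol\kappa)=\int d\mathbf y\,e^{-i\boldsymbol\kappa\cdot\mathbf y}f$. We assume that $G$ is integrable and that
\begin{equation}
[G]_s\equiv\big\||\mathbf p|^sG\big\|_2<\infty\quad\text{for some }\tfrac12<s\le1 .
\end{equation}
A Gaussian has $s=1$. The Thomas-Fermi profile $G=(1-y^2)_+^{1/2}$ has $\widetilde G=O(\kappa^{-d/2-1})$, so any $s<1$ will do. Recall that $[f]_s^2$ is a constant times $\iint|f(\mathbf y)-f(\mathbf y')|^2/|\mathbf y-\mathbf y'|^{d+2s}$ for $s<1$, and that $[f]_1=\|\nabla f\|_2$. Consequently,
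\begin{equation}
[\varphi(G)]_s\le M[G]_s\quad\text{if $\varphi$ has Lipschitz constant $M$.}\label{lip}
\end{equation}

The Heisenberg equations for $\hat\Phi=(\hat\Psi_1,\hat\Psi_2^\dagger)^T$ have the solution $\hat\Phi(t)=U\hat\Phi(0)$, where
\begin{equation}
U=\exp\Big\{t\Big[-i\sigma_z\Big(\Delta-\frac{\hbar\nabla^2}{2m}\Big)+g\Lambda\Big]\Big\},\qquad
\Lambda=\begin{pmatrix}0&\pm1\\1&0\end{pmatrix}.
\end{equation}
No momentum cutoff is needed here. The kinetic term is anti-Hermitian, and so is $\Lambda$ for fermions. Hence $\|U\|\le E$, where $E=e^\tau$ for bosons and $E=1$ for fermions. Moreover $U^\dagger\eta U=\eta$ with $\eta=\mathrm{diag}(1,\mp1)$.

The correlation matrix is $\langle\hat\Phi\hat\Phi^\dagger\rangle=UPU^\dagger\equiv P+X$, with $P=\mathrm{diag}(1,0)$. Let $n(\mathbf k,\mathbf k')=\langle\hat a_j^\dagger(\mathbf k)\hat a_j(\mathbf k')\rangle$, which is the same for both spin states, and $m_{12}(\mathbf k,\mathbf k')=\langle\hat a_1(\mathbf k)\hat a_2(\mathbf k')\rangle$. In momentum space,
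\begin{equation}
X(\mathbf k',\mathbf k)=\begin{pmatrix}\pm n(\mathbf k,\mathbf k')&m_{12}(\mathbf k',-\mathbf k)\\ m_{12}^*(\mathbf k,-\mathbf k')&n(-\mathbf k',-\mathbf k)\end{pmatrix}.
\end{equation}
By Wick's theorem, the back-to-back (BB) and collinear (CL) correlation functions are
\begin{equation}
g^{(2)}_{12}(\mathbf k,\mathbf k')=1+\frac{|m_{12}(\mathbf k,\mathbf k')|^2}{n(\mathbf k,\mathbf k)n(\mathbf k',\mathbf k')},\qquad
g^{(2)}_{jj}(\mathbf k,\mathbf k')=1\pm\frac{|n(\mathbf k,\mathbf k')|^2}{n(\mathbf k,\mathbf k)n(\mathbf k',\mathbf k')}.
\end{equation}

\textit{Correlations at arbitrary gain.} -- Fix $\mathbf k$ with $|\mathbf k|\le k_*$, and put $\varepsilon=\Delta_k/g_0$. Our small parameter is
\begin{equation}
\delta=\frac1R\max\Big\{\frac{\hbar k_*}{mg_0},\sqrt{\frac{\hbar}{mg_0}}\Big\}\le1 .
\end{equation}
It compares $R$ with the distance over which an atom travels or spreads in a time $1/g_0$. For the parameters of Fig.~1 of Ref.~\cite{OK08} and $k_*\simeq k_0$, it is about $0.05$. Removing the carrier wave gives
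\begin{equation}
Z\equiv e^{-i\mathbf k\cdot\mathbf x}Ue^{i\mathbf k\cdot\mathbf x}=e^{\tau[-i\sigma_z(\varepsilon+h)+G\Lambda]},\qquad
h(\mathbf p)=\frac{\hbar}{mg_0}\Big(\frac{\mathbf k\cdot\mathbf p}{R}+\frac{p^2}{2R^2}\Big),
\end{equation}
so that $|h|\le\delta p+\delta^2p^2/2$. We let $Z$ act on functions that are a constant plus a square-integrable part. This is legitimate because $h$ annihilates constants and $G$ maps them into $L^2$.

Dropping $h$ leaves the uniform solution \cite{Fermi,Savage}, evaluated at the local coupling:
\begin{equation}
W=e^{\tau(-i\sigma_z\varepsilon+G\Lambda)}=\begin{pmatrix}u&\pm v\\v&u^*\end{pmatrix},\qquad
u=\cosh\gamma\tau-\frac{i\varepsilon}{\gamma}\sinh\gamma\tau,\qquad v=\frac G\gamma\sinh\gamma\tau .
\end{equation}
Here $\gamma^2=\pm G^2-\varepsilon^2$, $v$ is real, and $|u|^2=1\pm v^2$. The local counterpart of $X$ is
\begin{equation}
X_0=WPW^\dagger-P=\begin{pmatrix}\pm\nu&\mu\\\mu^*&\nu\end{pmatrix},\qquad \nu=v^2,\quad\mu=uv .
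\end{equation}
By Duhamel's formula, any derivative of $W$ of order $j$ in $G$ and $\varepsilon$ has norm at most $\tau^jE$.

To compare $Z$ with $W$, take a two-component function $\varphi(G(\mathbf y))$ with $|\varphi|\le M_0$ and Lipschitz constant $M_1$, and set $w=W\varphi$. Equation~(\ref{lip}) gives
\[
[w]_s\le E(\tau M_0+M_1)[G]_s,\qquad [Gw]_s\le E(\tau M_0+M_1+M_0)[G]_s .
\]
Let $\Pi$ project onto $p\le1/\delta$, leaving constants unchanged. Then $\|(1-\Pi)f\|_2\le\delta^s[f]_s$ and $\|h\Pi f\|_2\le\frac32\delta^s[f]_s$. The function $\Pi w$ solves the exact equation up to a remainder,
\[
\big[\partial_\tau+i\sigma_z(\varepsilon+h)-G\Lambda\big]\Pi w=i\sigma_zh\Pi w+\Lambda\big[G(1-\Pi)w-(1-\Pi)Gw\big].
\]
The remainder has norm at most $\delta^sE[\frac72(\tau M_0+M_1)+M_0][G]_s$. We integrate it with Duhamel's formula, using $E(\tau-\tau')E(\tau')=E(\tau)$, and add the norms of $Z(1-\Pi)\varphi$ and $(1-\Pi)w$. This yields
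\begin{equation}
\|(Z-W)\varphi\|_2\le2(1+\tau)(\tau M_0+2M_1)\,E\,\delta^s[G]_s .\label{lemma}
\end{equation}
The same proof applies to $Z^\dagger-W^\dagger$. The important feature of Eq.~(\ref{lemma}) is that the error has the same exponential growth as the solution.

Now write $ZPZ^\dagger-WPW^\dagger=ZP(Z^\dagger-W^\dagger)+(Z-W)PW^\dagger$ and apply it to a constant unit vector. We use Eq.~(\ref{lemma}) with $(M_0,M_1)=(1,0)$ in the first term and $(E,\tau E)$ in the second. The result has norm at most $8\tau(1+\tau)E^2\delta^s[G]_s$. Its Fourier transform is the error in $X(\mathbf k',\mathbf k)$ as a function of $\boldsymbol\kappa=R(\mathbf k'-\mathbf k)$, so we have a mean-square estimate.

The heights of the correlation peaks also require a pointwise estimate. From now on $c$ denotes constants independent of $R$, $\tau$, $\mathbf k$ and $\boldsymbol\kappa$. Let $|\mathbf k'|\le k_*$ as well. Write the action of $Z^\dagger$ on the constant unit matrix as $D+B$, with $D=e^{i\sigma_z\varepsilon\tau}$, and write $W^\dagger=D+B_0$. With primes denoting quantities at $\mathbf k'$, we have exactly
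\begin{equation}
X(\mathbf k',\mathbf k)=\Big(\frac R{2\pi}\Big)^d\int d\mathbf y\,e^{-i\boldsymbol\kappa\cdot\mathbf y}\big[D'^\dagger PB+B'^\dagger PD+B'^\dagger PB\big].\label{rows}
\end{equation}
Duhamel's formula gives $\|B\|_2\le\tau E\|G\|_2$, $|B_0|\le\tau EG$ and $|\partial_\varepsilon B_0|\le\tau^2EG$. By Eq.~(\ref{lemma}), the difference $r=B-B_0$ obeys $\|r\|_2\le c\tau(1+\tau)E\delta^s$. Its Fourier transform satisfies
\[
\partial_\tau\widetilde r=i\sigma_z[\varepsilon+h(\boldsymbol\kappa)]\widetilde r+i\sigma_zh(\boldsymbol\kappa)\widetilde B_0+\Lambda^\dagger\widetilde{Gr}.
\]
Since $|\widetilde B_0|\le\tau E\|G\|_1$ and $|\widetilde{Gr}|\le\|G\|_2\|r\|_2$, we get $|\widetilde r|\le c(1+\kappa^2)\tau^2(1+\tau)E\delta^s$.

We can therefore replace $B$ by $B_0$ in Eq.~(\ref{rows}), using the bound on $\widetilde r$ in the linear terms and the Cauchy-Schwarz inequality in the quadratic term. We then replace $\varepsilon'=\varepsilon+h(\boldsymbol\kappa)$ by $\varepsilon$, using $|\partial_\varepsilon D|\le\tau$ and the bound on $\partial_\varepsilon B_0$. Each step changes the integral by at most $c(1+\kappa^2)\tau^2(1+\tau)E^2\delta^s$, and the bracket becomes $X_0$. We have thus shown that, for all $\tau\ge0$,
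\begin{gather}
X(\mathbf k+\boldsymbol\kappa/R,\mathbf k)=\Big(\frac R{2\pi}\Big)^d\big[\widetilde X_0(\boldsymbol\kappa)+Y(\boldsymbol\kappa)\big],\label{main1}\\
|Y(\boldsymbol\kappa)|\le c(1+\kappa^2)\tau^2(1+\tau)E^2\delta^s,\qquad \|Y\|_2\le c\tau(1+\tau)E^2\delta^s .\label{err1}
\end{gather}
The first bound requires $|\mathbf k'|\le k_*$, while the second is taken over all $\boldsymbol\kappa$. In particular, at any fixed gain,
\begin{equation}
g^{(2)}_{12}(\mathbf k',-\mathbf k)=1+\frac{|\widetilde\mu(\boldsymbol\kappa)|^2}{\widetilde\nu(0)^2}+O(\delta^s),\qquad
g^{(2)}_{jj}(\mathbf k',\mathbf k)=1\pm\frac{|\widetilde\nu(\boldsymbol\kappa)|^2}{\widetilde\nu(0)^2}+O(\delta^s).\label{g2main}
\end{equation}

For $\tau\to0$ we have $\mu\simeq\tau G$ and $\nu\simeq\tau^2G^2$, which is the result of Ref.~\cite{OK08}. For bosons on resonance, $\mu=\frac12\sinh2\tau G$ and $\nu=\sinh^2\tau G$, as in the model of Ref.~\cite{Gatti}. Off resonance, however, $\mu$ does not factorize into functions of $\mathbf y$ and $\varepsilon$. Its phase varies across the condensate, and we will see that this is what destroys bosonic squeezing.

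\textit{Thomas-Fermi profile.} -- Take $|\mathbf k|=k_0$ and put $\alpha=(d+1)/2$. For fermions, $\mu=\frac12\sin2\tau G$ and $\nu=\frac12(1-\cos2\tau G)$. Since $d\mathbf y/G$ is the surface element of a unit hemisphere in $d+1$ dimensions, the Fourier transform of the sphere gives
\[
2\int_{y<1}d\mathbf y\,e^{-i\boldsymbol\kappa\cdot\mathbf y}\,\frac{\cos2\tau G}{G}=(2\pi)^\alpha z^{1-\alpha}J_{\alpha-1}(z),\qquad z^2=\kappa^2+4\tau^2 .
\]
Differentiating in $\tau$ gives $\widetilde\mu$, and the bosonic case follows from $\tau\to i\tau$. For $\widetilde\nu$ we expand in powers of $G^2$, using the transform $\pi^{d/2}j!\,(2/\kappa)^{j+d/2}J_{j+d/2}(\kappa)$ of $G^{2j}$. We find
\begin{gather}
\widetilde\mu=\frac{(2\pi)^\alpha\tau}{2}\,\frac{J_\alpha(z)}{z^\alpha},\qquad z^2=\kappa^2\mp4\tau^2,\\
\widetilde\nu=\frac{\pi^\alpha}{2}\sum_{j\ge1}\frac{(\pm1)^{j-1}\tau^{2j}}{\Gamma(j+\frac12)}\Big(\frac2\kappa\Big)^{j+d/2}J_{j+d/2}(\kappa).\label{nuTF}
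\end{gather}
At $\kappa=0$, Eq.~(\ref{nuTF}) is the series of $\frac12\pi^\alpha\tau^{1-\alpha}\mathbf S_\alpha(2\tau)$. Here $\mathbf S_\alpha$ is the modified Struve function $\mathbf L_\alpha$ for bosons and the Struve function $\mathbf H_\alpha$ for fermions \cite{DLMF}. The BB correlation at any gain is therefore
\begin{equation}
g^{(2)}_{12}=1+\left[\frac{(2\tau)^\alpha J_\alpha(z)}{z^\alpha\,\mathbf S_\alpha(2\tau)}\right]^2+O(\delta^s).\label{TF}
\end{equation}
The peak value of $g_{12}^{(2)}-1$ is $[I_\alpha(2\tau)/\mathbf L_\alpha(2\tau)]^2$ for bosons and $[J_\alpha(2\tau)/\mathbf H_\alpha(2\tau)]^2$ for fermions. In 1D, $\mathbf S_1(2\tau)\simeq8\tau^2/3\pi$ at small gain, which returns the formula $1+9\pi^2J_1^2(\kappa)/16\tau^2\kappa^2$ of Ref.~\cite{OK08}. For an anisotropic trap one sets $\kappa_i=R_i(k_i'-k_i)$.

These expressions show that the shape of the source no longer fixes the widths at finite gain. For bosons with $\tau\gg1$, Laplace's method reduces both $g^{(2)}_{12}-1$ and $g^{(2)}_{jj}-1$ to $e^{-\kappa^2/2\tau}$. This is the square-root broadening found in optics in Ref.~\cite{Gatti}. For fermions, the BB correlation at exactly opposite momenta vanishes at every zero of $J_\alpha(2\tau)$, first at $\tau\simeq1.92$ in 1D. At large gain, $\nu$ averages to $1/2$ throughout the condensate. The 1D antibunching dip then tends to $1-(\sin\kappa/\kappa)^2$, and its half-width falls from $1.81/R$ to $1.39/R$.

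We can also insert our results into the variance for a single momentum cell of width $\Delta k$, defined in Ref.~\cite{OK08}. For bosons in 1D this gives $1-\Delta kR\,(I_1^2-\mathbf L_1^2)/4\mathbf L_1$, with argument $2\tau$. The coefficient of $\Delta kR$ is $3\pi/32$ at small gain and tends to $1/\pi$, because $I_1-\mathbf L_1\to2/\pi$. These limits differ by only $8\%$, which accounts for the weak time dependence seen numerically there.

\textit{Gaussian profile.} -- For $G=e^{-y^2/2}$ and $|\mathbf k|=k_0$, expanding in powers of $G$ gives the everywhere convergent series
\begin{equation}
\widetilde\mu=T_1\pm T_3+T_5\pm\cdots,\qquad \widetilde\nu=T_2\pm T_4+T_6\pm\cdots,\qquad
T_j=\frac{(2\tau)^j}{2\,j!}\Big(\frac{2\pi}j\Big)^{d/2}e^{-\kappa^2/2j}.
\end{equation}
The terms $T_1$ and $T_2$ are the short-time results of Ref.~\cite{OK08}.

\textit{Relative number squeezing.} -- Let $K$ be a fixed bounded region of momentum space whose boundary consists of finitely many smooth faces meeting at nonzero angles. Let $\hat N_1$ count spin-1 atoms in $K$, and let $\hat N_2$ count spin-2 atoms in $-K$. We define
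\begin{equation}
V=\mathrm{Var}(\hat N_1-\hat N_2)/SN ,
\end{equation}
so that $V<1$ means squeezing. For bosons the shot noise is $SN=\langle\hat N_1+\hat N_2\rangle$. For fermions we use the smaller value $SN=\mathrm{Var}\,\hat N_1+\mathrm{Var}\,\hat N_2$, so that Pauli blocking alone is not counted as squeezing. All parameters except $R$ and $\tau$ are now fixed, and $\delta\propto1/R$.

We first cancel the large terms exactly. Wick's theorem gives
\[
\mathrm{Var}(\hat N_1-\hat N_2)=\langle\hat N_1+\hat N_2\rangle-\int_Kd\mathbf k\int_Kd\mathbf k'\,F,\qquad
F=|X_{12}|^2+|X_{21}|^2\mp|X_{11}|^2\mp|X_{22}|^2 .
\]
From $U^\dagger\eta U=\eta$ we obtain $(P+X)\eta(P+X)=P+X$. The diagonal elements of this identity give the sum rule $\int d\mathbf k'F=n(\mathbf k,\mathbf k)+n(-\mathbf k,-\mathbf k)$. Hence only correlations across the boundary of the bin survive:
\begin{equation}
\mathrm{Var}(\hat N_1-\hat N_2)=\int_Kd\mathbf k\int_{\mathbf k'\notin K}d\mathbf k'\,F .\label{cross}
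\end{equation}

Next we substitute Eq.~(\ref{main1}). The matrix $X_0$ vanishes at $G=0$, and $\partial_\varepsilon^lX_0$ has Lipschitz constant at most $(2\tau)^{l+1}E^2$ in $G$. By Eq.~(\ref{lip}), the integral of $|\widetilde X_0|^2$ over $\mathbf k'\notin K$, in the variable $\boldsymbol\kappa$, is at most
\[
c\tau^2E^4\min\{1,[R\,\mathrm{dist}(\mathbf k,\partial K)]^{-2s}\}.
\]
Since $2s>1$, the $\widetilde X_0$ term of Eq.~(\ref{main1}) has squared norm at most $c\tau^2E^4R^{d-1}$ on the domain of Eq.~(\ref{cross}). By Eq.~(\ref{err1}), the $Y$ term has squared norm at most $c\tau^2(1+\tau)^2E^4R^{d-2s}$. The Cauchy-Schwarz inequality then shows that dropping $Y$ costs at most $c\tau^2(1+\tau)^2E^4R^{d-1/2-s}$. What remains is
\begin{equation}
\frac{R^d}{(2\pi)^{2d}}\int d\boldsymbol\kappa\int_{\mathbf k\in K,\ \mathbf k+\boldsymbol\kappa/R\notin K}d\mathbf k\,F_0,\qquad
F_0=|\widetilde\mu(\boldsymbol\kappa)|^2+|\widetilde\mu(-\boldsymbol\kappa)|^2\mp2|\widetilde\nu(\boldsymbol\kappa)|^2 .\label{strip}
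\end{equation}

We evaluate Eq.~(\ref{strip}) by the boundary expansion familiar from Widom's work on translation kernels \cite{Widom}. Let $\mathbf q=\boldsymbol\kappa/R$, and let $\mathbf e$ be the outward normal of $K$. For small $q$, the inner domain is a layer of thickness $(\mathbf q\cdot\mathbf e)_++O(q^2)$ along $\partial K$, apart from a volume $O(q^2)$ near the edges. The inner integral therefore equals $\int_{\partial K}dS\,(\mathbf q\cdot\mathbf e)_+F_0$, up to an error $cq^{2s}\sup_K(|F_0|+|\nabla_{\mathbf k}F_0|)$. This bound also holds for large $q$, where both expressions are $O(q)\sup_K|F_0|$.

The one-dimensional Sobolev inequality bounds the supremum by $c\sum_{l\le2}\int d\varepsilon\,|\partial_\varepsilon^l\widetilde X_0|^2$, taken over a bounded interval. Integrating over $\boldsymbol\kappa$ and using Eq.~(\ref{lip}) again, we find a total error of at most $c\tau^2(1+\tau)^4E^4R^{d-2s}$.

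Because $F_0$ is even in $\boldsymbol\kappa$, the main term reduces to an integral of $|\boldsymbol\kappa\cdot\mathbf e|(|\widetilde\mu|^2\mp|\widetilde\nu|^2)$. We return to position space with two identities:
\begin{gather*}
\int d\boldsymbol\kappa\,|\boldsymbol\kappa\cdot\mathbf e||\widetilde f|^2=(2\pi)^{d-1}\int d\mathbf y\int_{-\infty}^\infty\frac{d\xi}{\xi^2}\,|f(\mathbf y+\xi\mathbf e)-f(\mathbf y)|^2,\\
|\mu-\mu'|^2\mp(\nu-\nu')^2=|uv'-vu'|^2\equiv\Theta .
\end{gather*}
From here on, primes denote values at $\mathbf y'=\mathbf y+\xi\mathbf e$ and the same $\mathbf k$. The first identity is Plancherel's theorem. In the second, both sides equal $\nu+\nu'\pm2\nu\nu'-2vv'\,\mathrm{Re}(u^*u')$. We arrive at the area law, valid for all $\tau\ge0$:
\begin{gather}
\mathrm{Var}(\hat N_1-\hat N_2)=\frac{R^{d-1}}{(2\pi)^{d+1}}\Big[\mathcal A(\tau)+O\big(\tau^2(1+\tau)^4E^4R^{1/2-s}\big)\Big],\label{area}\\
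\mathcal A(\tau)=\int_{\partial K}dS\int d\mathbf y\int_{-\infty}^{\infty}\frac{d\xi}{\xi^2}\,|uv'-vu'|^2 .
\end{gather}
In 1D the surface integral is a sum over the end points of the bin.

The shot noise follows from the same estimates. Equation~(\ref{main1}) at $\boldsymbol\kappa=0$ gives $\langle\hat N_j\rangle$. For fermions we must subtract $\int_K\int_K(|X_{11}|^2+|X_{22}|^2)$, which follows from the bound on $\|Y\|_2$, the bound above for $\mathbf k'\notin K$, and Plancherel's theorem. Thus
\begin{equation}
SN=\frac{2R^d}{(2\pi)^d}\Big[\mathcal S(\tau)+O\big(\tau^2(1+\tau)^2E^2R^{-s}\big)\Big],\qquad
\mathcal S=\int_Kd\mathbf k\int d\mathbf y\times\begin{cases}\nu&\text{(bosons)},\\ \nu(1-\nu)&\text{(fermions)}.\end{cases}\label{SN}
\end{equation}
Writing $uv'-vu'=u(v'-v)-v(u'-u)$ gives
\begin{equation}
\Theta\le(|u|^2+v^2)\,\tau^2E^2(G-G')^2,\label{crude}
\end{equation}
so $\mathcal A\le c\tau^2E^4$. Also, $\mathcal S/\tau^2$ is continuous and positive. Uniformly on every bounded interval of gain, we therefore have
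\begin{equation}
V=\frac{\mathcal A(\tau)}{4\pi R\,\mathcal S(\tau)}+O(R^{-1/2-s}).\label{V}
\end{equation}
At any fixed gain, the squeezing thus becomes perfect as $1/R$. The function $\Theta$ measures the distance between the local pair states at two points. On resonance it equals $\sinh^2\tau(G-G')$ for bosons and $\sin^2\tau(G-G')$ for fermions.

\textit{High gain in 2D and 3D.} -- In two or three dimensions, a bin that contains part of the dissociation sphere and does not overlap its mirror image must cut that sphere. We take $K$ to be a sector, with $0<k_1<|\mathbf k|<k_2$ and directions in a fixed solid angle, where $k_1<k_0<k_2$. Let $\Sigma$ be the part of the sphere inside $K$, and let $\ell=|\Sigma|/|\partial\Sigma|$ be its area-to-perimeter ratio. In 2D, $|\partial\Sigma|$ counts end points. Near the sphere, $d|\mathbf k|\simeq b\,d\varepsilon$ with $b=mg_0/\hbar k_0$. We let $R$ and $\tau$ tend to infinity together, subject to
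\begin{equation}
\tau\le R^{\beta},\qquad\beta=(2s-1)/22 .\label{window}
\end{equation}

For bosons, assume that $G$ is smooth near the origin with $G=1-y^2/2+O(y^3)$, and that it is bounded away from $1$ outside every neighborhood of the origin. Both profiles above qualify. If $(\mathbf y,\varepsilon)$ lies outside a small neighborhood of $(0,0)$, then $\mathrm{Re}\,\gamma\le1-c'$ for some $c'>0$. By Eq.~(\ref{crude}) and the symmetry of $\Theta$, the region where $\mathbf y$, $\mathbf y'$ or $\varepsilon$ is not small contributes only $O(e^{(4-c')\tau})$ to $\mathcal A$. This includes the spherical faces of $K$.

In the remaining region we write $\Theta=v^2v'^2|u/v-u'/v'|^2$, where $u/v=(\gamma\coth\gamma\tau-i\varepsilon)/G$. Differentiating this ratio in $G$, and setting $y_\parallel=\mathbf y\cdot\mathbf e$, we obtain
\begin{gather*}
u/v-u'/v'=(G-G')\big[i\varepsilon+O(\varepsilon^2+|\varepsilon|y^2+|\varepsilon|y'^2+e^{-\tau})\big],\\
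G-G'=\xi\big[\tfrac12(y_\parallel+y_\parallel')+O(y^2+y'^2)\big].
\end{gather*}
The term $i\varepsilon$ is the variation of the pair phase noted earlier. We now rescale $\mathbf y$, $\mathbf y'$ and $\varepsilon$ by $\tau^{-1/2}$, so that $v^2\sim\frac14e^{2\tau-\tau(y^2+\varepsilon^2)}$. The inequality $\gamma\le1-(y^2+\varepsilon^2)/4$ supplies a Gaussian majorant, and dominated convergence gives
\begin{align*}
\mathcal A&\sim b|\partial\Sigma|\frac{e^{4\tau}}{64}\int d\varepsilon\,d\mathbf y_\perp dy_\parallel dy_\parallel'\,\varepsilon^2(y_\parallel+y_\parallel')^2e^{-\tau(2\varepsilon^2+2y_\perp^2+y_\parallel^2+y_\parallel'^2)}
=b|\partial\Sigma|\frac{\pi e^{4\tau}}{256\tau^3}\Big(\frac\pi{2\tau}\Big)^{d/2},\\
\mathcal S&\sim b|\Sigma|\frac{e^{2\tau}}4\Big(\frac\pi\tau\Big)^{(d+1)/2}.
\end{align*}
The relative errors in Eqs.~(\ref{area}) and (\ref{SN}) are then $O(\tau^{9+d/2}R^{1/2-s})$, which vanishes under condition (\ref{window}). Hence, for bosons,
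\begin{equation}
V=[1+o(1)]\,\frac{e^{2\tau}}{2^{8+d/2}\sqrt\pi\;R\ell\;\tau^{5/2}} .\label{VB}
\end{equation}
Equation~(\ref{V}) excludes $V=1$ at bounded gain when $R$ is large. The first time $t_*$ at which squeezing is lost therefore follows from Eq.~(\ref{VB}):
\begin{equation}
2g_0t_*=\ln(R\ell)+\tfrac52\ln\ln(R\ell)+\ln\big(2^{(11+d)/2}\sqrt\pi\big)+o(1).\label{tstar}
\end{equation}
Enlarging the condensate delays the loss only logarithmically. The loss occurs without depletion, interactions or detector imperfections, and it is absent from both the uniform and the short-time theories.

For fermions we need no assumption about the maximum of $G$. We assume instead that $\nabla G^{3/2}$ is square integrable, which again holds for both profiles. Put $\omega=(G^2+\varepsilon^2)^{1/2}$ and $(\cos\vartheta,\sin\vartheta)=(\varepsilon,G)/\omega$. Then $u=\cos\omega\tau-i\cos\vartheta\sin\omega\tau$ and $v=\sin\vartheta\sin\omega\tau$. Replacing $\vartheta'$ by $\vartheta$ changes $uv'-vu'$ by at most $|\vartheta-\vartheta'||\sin\omega'\tau|$. Since $|\sin(\vartheta-\vartheta')|=|\varepsilon||G-G'|/\omega\omega'$, we get
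\begin{equation}
uv'-vu'=\frac G\omega\sin\tau(\omega'-\omega)+O\big(|G-G'|\min\{\tau,|\varepsilon|^{-1}\}\big).\label{ferm}
\end{equation}

Substituting $\xi=\zeta/\tau$ gives $\mathcal A/\tau=\int dS\,d\mathbf y\,d\zeta\,\Theta/\zeta^2$. We split this integral at $|\zeta|=\zeta_0$. The range $|\zeta|>\zeta_0$ contributes $O(1/\zeta_0)$, because $\Theta\le2(\nu+\nu')$, $\nu\le G^2/\omega^2$ and $\int d\varepsilon\,G^2/\omega^2=\pi G$. In the range $|\zeta|\le\zeta_0$, the squared error term of Eq.~(\ref{ferm}) contributes $O[(\zeta_0/\tau)^{2s-1}]$. This follows from $\int d\varepsilon\min\{\tau^2,\varepsilon^{-2}\}=4\tau$ and $\|G'-G\|_2\le c|\xi|^s$.

For the main term, note that $\int dS\,d\mathbf y\,|\nabla\omega|^2\le c\int d\mathbf y\,G|\nabla G|^2<\infty$. Hence $\tau(\omega'-\omega)$ has mean-square norm at most $c|\zeta|$ and converges in mean square to $\zeta\,\mathbf e\cdot\nabla\omega$. We take $\tau\to\infty$ and then $\zeta_0\to\infty$, using $\int d\zeta\,\sin^2(a\zeta)/\zeta^2=\pi|a|$. The result is
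\[
\mathcal A/\tau\to\pi\int dS\,d\mathbf y\,(G/\omega)^3|\mathbf e\cdot\nabla G| .
\]
In $\mathcal S$, the Riemann-Lebesgue lemma in $|\mathbf k|$ replaces $\sin^2\omega\tau$ by $1/2$ and $\sin^4\omega\tau$ by $3/8$. The errors in Eqs.~(\ref{area}) and (\ref{SN}) are again negligible under condition (\ref{window}). Hence, for fermions,
\begin{equation}
V=[1+o(1)]\,\frac\tau R\;\frac{2\int_{\partial K}dS\int d\mathbf y\,(G/\omega)^3\,|\mathbf e\cdot\nabla G|}{\int_Kd\mathbf k\int d\mathbf y\,\big[4(G/\omega)^2-3(G/\omega)^4\big]} .\label{VF}
\end{equation}
For a narrow resonance, $g_0\ll|\Delta|$, the $\varepsilon$ integrals can be extended to the whole line. The 3D Thomas-Fermi profile then gives $V\simeq16\tau/(5\pi^2R\ell)$. Fermions thus remain strongly squeezed up to times that grow as a power of $R$, long after bosons have crossed the shot-noise level.

In summary, we have extended the analytic theory of dissociation of inhomogeneous condensates from $g_0t\ll1$ to arbitrary gain, with error bounds that cover the sharp edge of the Thomas-Fermi profile. The correlation functions and the number-difference variance are explicit functionals of the local pair amplitudes, and they give a logarithmic lifetime for bosonic squeezing and a linear degradation for fermionic squeezing. These results concern large condensates within the undepleted model. Observing Eq.~(\ref{tstar}) requires a molecular density high enough for depletion to remain negligible at $t_*$. The exponent in Eq.~(\ref{window}) is not optimized, and our estimates do not reach the time at which the atoms leave the condensate.

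\begin{thebibliography}{99}
\bibitem{Greiner} M. Greiner, C. A. Regal, J. T. Stewart, and D. S. Jin, Phys. Rev. Lett. \textbf{94}, 110401 (2005).
\bibitem{Perrin} A. Perrin \textit{et al.}, Phys. Rev. Lett. \textbf{99}, 150405 (2007).
\bibitem{Jaskula} J.-C. Jaskula \textit{et al.}, Phys. Rev. Lett. \textbf{105}, 190402 (2010).
\bibitem{Bell} Y. S. Athreya \textit{et al.}, arXiv:2609.02009.
\bibitem{Fermi} K. V. Kheruntsyan, Phys. Rev. Lett. \textbf{96}, 110401 (2006).
\bibitem{Savage} C. M. Savage, P. E. Schwenn, and K. V. Kheruntsyan, Phys. Rev. A \textbf{74}, 033620 (2006).
\bibitem{OK08} M. \"Ogren and K. V. Kheruntsyan, Phys. Rev. A \textbf{78}, 011602(R) (2008); arXiv:0806.1627.
\bibitem{OK10} M. \"Ogren and K. V. Kheruntsyan, Phys. Rev. A \textbf{82}, 013641 (2010); arXiv:0905.0343.
\bibitem{OSK} M. \"Ogren, C. M. Savage, and K. V. Kheruntsyan, arXiv:0809.3842.
\bibitem{Carlsson} M. \"Ogren and M. Carlsson, arXiv:1211.1806.
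\bibitem{OK09} M. \"Ogren and K. V. Kheruntsyan, arXiv:0807.5062.
\bibitem{Deuar} P. Deuar, T. Wasak, P. Zi\'n, J. Chwede\'nczuk, and M. Trippenbach, arXiv:1301.3726.
\bibitem{Zin} P. Zi\'n and T. Wasak, arXiv:1703.05516.
\bibitem{Gatti} A. Gatti, O. Jedrkiewicz, and E. Brambilla, arXiv:2301.07441.
\bibitem{DLMF} \textit{NIST Handbook of Mathematical Functions}, edited by F. W. J. Olver \textit{et al.} (Cambridge University Press, 2010), Chaps. 10 and 11.
\bibitem{Widom} H. Widom, Trans. Am. Math. Soc. \textbf{94}, 170 (1960).
\end{thebibliography}
\end{document}
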